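# The exact domain of attraction in the Dobrushin–Major non-central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Major proved a non-central limit theorem for functionals of Hermite rank $k$ of a vector valued stationary Gaussian field with regularly varying covariance. We replace his hypothesis by necessary and sufficient conditions, assuming nothing in advance about the decay of the covariance or about the norming constants. For even $k$, the theorem holds exactly when his hypothesis holds in $\ell^k$-Cesàro mean, up to a sign character. For odd $k$ the exact condition is different. In both cases the limit theorem forces his hypothesis outside a set of lags of density zero, again up to a sign character.

## 1. Introduction and results

### Setting

Let $X(p)\in\mathbb R^d$, $p\in\mathbb Z^\nu$, be a centered stationary Gaussian field with
$$r(p)=E\,X(0)X(p)^\top=\int_{[-\pi,\pi)^\nu}e^{ip\cdot\theta}G(d\theta),\qquad r(0)=I .$$
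Fix $k\ge2$, $0<\alpha<\nu/k$, and a positive definite kernel $R(x)=a(x/|x|)|x|^{-\alpha}$, where $a\not\equiv0$ is a continuous real $d\times d$ matrix function on the unit sphere. Let $\Phi$ be the generalized Gaussian field with covariance $R$, and let $G^0$ be its spectral measure. For $v,w\in\mathbb R^d$ write $\Phi_v=v\cdot\Phi$ and $R^{vw}=v^\top Rw$, and likewise for other matrices. Matrix norms are operator norms. The Wick powers
$$Z_v^j(f)=\int f(x):\!\Phi_v(x)^j\!:dx,\qquad j\le k,$$
are recalled in Section 2.

Let $\mathcal L_k$ be the space of functions on $\mathbb R^d$ that are square integrable for the standard Gaussian measure and have no Hermite components of degree below $k$. Let $\mathcal P_k\subset\mathcal L_k$ be the Hermite space of degree exactly $k$. It is spanned by the functions $:\!(v\cdot x)^k\!:$.

Suppose that the degree $k$ component of $H\in\mathcal L_k$ is $\sum_i b_i:\!(v_i\cdot x)^k\!:$. For constants $c_N>0$ and $t\in[0,\infty)^\nu$ put
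$$S_N^H(t)=\frac1{N^\nu c_N^{k/2}}\sum_{p\in(0,Nt]}H(X(p)),\qquad Z^H(t)=\sum_i b_iZ^k_{v_i}(1_{(0,t]}).$$
By Itô's formula, $Z^H(t)$ is the sum of multiple Wiener–Itô integrals called $S_0(t)$ in [M]. For $\nu=d=1$ it is a multiple of the Hermite process of order $k$.

We say that **NC$(\mathcal F)$** holds if the finite dimensional distributions of $(S_N^H(t))_{H\in\mathcal F,\,t}$ converge to those of $(Z^H(t))_{H\in\mathcal F,\,t}$.

### Previous results

Major [M, Theorems 3.2–3.4] proves that $S^H_N$ converges to $Z^H$ for every $H\in\mathcal L_k$ if
$$r(p)=R(p)L(|p|)+o\big(|p|^{-\alpha}L(|p|)\big),\qquad c_N=N^{-\alpha}L(N),\tag{1.1}$$
with $L$ slowly varying and locally bounded. The scalar case is due to Dobrushin and Major [DM] and Taqqu [T]. Earlier vector versions appear in [S] and [A]. The proofs in [DM] and [M] use a more general spectral criterion, which is also a sufficient condition [M, Proposition 4A].

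Recent extensions treat Gneiting covariances [LMNP] and Hilbert space valued sequences with diagonal spectral densities of power type [DRZ]. Long memory alone does not imply a non-Gaussian limit [MN], and Gass [G] notes that a unifying spectral condition for the two behaviours is missing. To my knowledge, no converse of the non-central limit theorem was known, even for $\nu=d=1$.

### New results

A *sign character* is a homomorphism $\chi:\mathbb Z^\nu\to\{\pm1\}$. Consider the following conditions.

**(L$_q$)** $c_N=N^{-\alpha}L(N)$ with $L$ slowly varying and locally bounded, and for some sign character with $\chi^k\equiv1$,
$$\sum_{0<|p|\le N}\|\chi(p)r(p)-R(p)L(|p|)\|^q=o(N^\nu c_N^q).$$

**(S)** $c_N^{-1}G(\cdot/N)\to G^0$ vaguely.

**(V)** For all $v$ and $t$,
$$N^{-2\nu}c_N^{-k}\sum_{p,q\in(0,Nt]}r^{vv}(q-p)^k\to\iint_{(0,t]\times(0,t]}R^{vv}(y-x)^k\,dx\,dy .$$

**(N)** $\sum_{|p|\le N}\|r(p)\|^{k+1}=o(N^\nu c_N^k)$.

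**Theorem 1.** *Let $X$ be any field as above, and let $(c_N)$ be any positive sequence.*

*(a) For every $k$, (L$_k$) implies NC$(\mathcal L_k)$.*

*(b) For even $k$, the following are equivalent:*

- *(L$_k$);*
- *NC$(\mathcal L_k)$;*
- *NC$(\mathcal P_k)$;*
- *the joint moments of orders two and four of the $S_N^H(t)$, $H\in\mathcal P_k$, converge to those of the $Z^H(t)$.*

*(c) For odd $k$, NC$(\mathcal P_k)$ holds if and only if (S) and (V) hold, and it implies (L$_{k-1}$). Moreover, NC$(\mathcal L_k)$ holds if and only if (S), (V) and (N) hold.*

By Karamata's theorem, (1.1) implies (L$_k$). So (a) contains Theorems 3.2–3.4 of [M]; its proof also covers $k=1$ and $a\equiv0$. The improvement is strict, since (L$_k$) does not even force $r(p)\to0$. For odd $k$, (L$_k$) need not be necessary. Section 7 gives both examples.

The main contribution is necessity. In particular, Markov's inequality applied to (L$_k$) or (L$_{k-1}$) gives the following. *If NC$(\mathcal P_k)$ holds, then $\chi r$ satisfies (1.1) outside a set of density zero, for some sign character with $\chi^k\equiv 1$.*

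For $d=1$, NC$(\mathcal P_k)$ concerns only the Hermite polynomial $\mathrm{He}_k$. In this case one can say more.

**Corollary 2.** *Let $d=1$.*

*(a) Suppose that $r(p)\to0$, and that $k$ is even or $r\ge0$. For any single $H$ of Hermite rank exactly $k$, NC$(\{H\})$ is equivalent to (L$_k$).*

*(b) Let $\nu=1$, let $k$ be even, and let $H=\mathrm{He}_k$. Suppose that $\operatorname{Var}\sum_{p=1}^N H(X(p))$ is regularly varying with index $2-k\alpha$. Choose $c_N$ so that $ES_N^H(1)^2=EZ^H(1)^2$. Then*
$$\limsup_N ES_N^H(1)^4\le EZ^H(1)^4 .$$
*Moreover, $ES_N^H(1)^4\to EZ^H(1)^4$ if and only if $S_N^H(1)\to Z^H(1)$ in law, if and only if (L$_k$) holds.*

Thus the Hermite law has the largest kurtosis compatible with its Hurst index, and attaining this value forces the whole limit theorem. This is a non-Gaussian counterpart of the fourth moment theorem [NP].

All results concern finite dimensional distributions. Tightness in path space is not discussed.

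## 2. A version for triangular arrays

In Sections 2–5 the kernel may be more general. We assume that $R\not\equiv0$ is positive definite and continuous off the origin, and that $R_{ij}$ is homogeneous of degree $-(\alpha_i+\alpha_j)/2$, where $0<\alpha_i<\nu/k$. In particular $R\in L^k+L^\infty$.

**Gaussian facts.** We use the diagram formula and hypercontractivity [J]. Let $\mathcal W_n$ denote the sum of the Wiener chaoses of order at most $n$. On $\mathcal W_n$ all $L^p$ norms, $p<\infty$, are equivalent, with constants independent of the Gaussian space. By the Paley–Zygmund inequality, convergence in law within $\mathcal W_n$ therefore implies convergence of all joint moments.

**Wick powers.** Fix an even $\phi\in C_c^\infty(\mathbb R^\nu)$ with $0\le\phi\le1$ and $\phi=1$ on the unit ball. Put $\phi_T=\phi(\cdot/T)=\hat\eta_T$ and $\Phi^T=\Phi*\eta_T$. For bounded compactly supported $f$ and $j\le k$ let
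$$Z^j_{v,T}(f)=\int f(x):\!\Phi_v^T(x)^j\!:dx .$$
Since $R*\eta_T*\eta_{T'}\to R$ in $L^k_{loc}$, these variables converge in $L^2$. Their limit is $Z_v^j(f)$. The diagram formula passes to the limit by the generalized Hölder inequality [F], because each variable occurs in at most $k$ factors.

**Lattice conventions.** Let $\Lambda_N=N^{-1}\mathbb Z^\nu$, and let $\lambda_N$ give mass $N^{-\nu}$ to each of its points. Functions $g_N$ on $\Lambda_N^m$ *converge vaguely* to $g$ if $g_N\lambda_N^{\otimes m}\to g\,dx$ vaguely. They converge in $L^q_{loc}$, strongly or weakly, if their step function extensions do. These notions are invariant under unimodular integer changes of variables. We use the Radon–Riesz theorem in the following form.

**(RR)** If $q\ge2$ is even, $g_N\to g$ weakly in $L^q_{loc}$, and $g_N^q\to g^q$ vaguely, then $g_N\to g$ in $L^q_{loc}$.

For each $N$ let $Y_N$ be a centered stationary $\mathbb R^d$-valued Gaussian field on $\Lambda_N$. Denote its covariance by $\rho_N$ and its spectral measure on $[-N\pi,N\pi)^\nu$ by $G_N$. Let $\mathcal E$ be the span of the indicators of bounded rectangles $(s,t]$, and put
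$$S_N^v(f)=\int f(x):\!(v\cdot Y_N(x))^k\!:\lambda_N(dx).$$
Let **(W)** be the statement that $S_N^v(f)\to Z_v^k(f)$ in law, jointly in $v\in\mathbb R^d$ and $f\in\mathcal E$. By linearity and translation by integer vectors, it is enough to consider $f=1_{(0,t]}$. The same is true for convergence of joint moments.

**Theorem 3.**

*(i) Suppose that $G_N\to G^0$ vaguely and $ES_N^v(1_{(0,t]})^2\to EZ_v^k(1_{(0,t]})^2$ for all $v,t$. Then (W) holds. Both hypotheses hold if $\rho_N\to R$ in $L^k_{loc}$.*

*(ii) Let $k$ be even, and suppose that the joint moments of orders two and four in (W) converge. Then $\chi_N(N\cdot)\rho_N\to R$ in $L^k_{loc}$ for some sign characters $\chi_N$.*

*(iii) Let $k$ be odd, and suppose that (W) holds. Then $G_N\to G^0$ vaguely and $\rho_N\to R$ in $L^{k-1}_{loc}$.*

One may take $Y_N(x)=C_NX(Nx)$ with arbitrary matrices $C_N$. So Theorem 3 also covers coordinates with different memory exponents, a case left aside in [M].

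## 3. Sufficiency

**Lemma 4.** *If $\rho_N\to R'$ weakly in $L^1_{loc}$, then $R'$ is positive definite and $G_N$ converges vaguely to its spectral measure $G'$.*

*Proof.* The multilinear interpolation $\bar\rho_N$ of $\rho_N$ is a covariance on $\mathbb R^\nu$. Its spectral measure $\bar G_N$ is the periodic extension of $G_N$ multiplied by
$$\prod_l\left(\frac{\sin(\theta_l/2N)}{\theta_l/2N}\right)^2 .$$
We have $\bar\rho_N\to R'$ as distributions. Hence $R'$ is positive definite, and $G'$ exists by the Bochner–Schwartz theorem.

For $f\in C_c^\infty$ and $z\in\mathbb C^d$, the Fourier transforms of the finite positive measures $|\hat f|^2z^*\bar G_Nz$ converge pointwise to that of $|\hat f|^2z^*G'z$. Apply Lévy's continuity theorem, choose $\hat f$ nonvanishing on a given compact set, and polarize in $z$. ∎

*Proof of Theorem 3(i).* This is a variant of the frequency truncation of [DM]. Let $P_T$ be the Fourier multiplier $\phi_T$ on the Gaussian space of $Y_N$. Put $Y_N^T=P_TY_N$, and define $S^v_{N,T}$ from $Y_N^T$.

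By vague convergence, the covariance of $Y^T_N$ converges locally uniformly to $R*\eta_T*\eta_T$. Its cross-covariance with $Y_N$ converges locally uniformly to $R*\eta_T$.

The first fact gives $S^v_{N,T}(f)\to Z^k_{v,T}(f)$ jointly in law. Indeed, both sides are approximated in $L^2$, uniformly for large $N$, by Riemann sums with a fixed number of points. The two facts and the variance hypothesis give, for $f=1_{(0,t]}$,
$$\lim_N E\big(S^v_N(f)-S^v_{N,T}(f)\big)^2=E\big(Z^k_v(f)-Z^k_{v,T}(f)\big)^2 .$$
The right side tends to $0$ as $T\to\infty$, which proves (W).

The last assertion of (i) follows from Lemma 4 and the identity
$$E\,S_N^v(f)S_N^w(f')=k!\iint f(x)f'(y)\,\rho_N^{vw}(y-x)^k\,\lambda_N(dx)\lambda_N(dy).\tag{3.1}$$
∎

## 4. Necessity for even $k$

We prove Theorem 3(ii). There are finitely many sign characters. So it suffices to find, in every subsequence, a further subsequence along which $\chi(N\cdot)\rho_N\to R$ in $L^k_{loc}$ for one $\chi$. We often drop the index $N$.

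The kernel in (3.1) is nonnegative, so convergence of second moments gives
$$(\rho^{vw})^k\to(R^{vw})^k\quad\text{vaguely, for all }v,w.\tag{4.1}$$
In particular $\rho$ is bounded in $L^k_{loc}$.

Given vectors $v_1,\dots,v_4$ and points $x_1,\dots,x_4$, put $\rho_{ij}=\rho^{v_iv_j}(x_j-x_i)$ and
$$F_1=\rho_{12}\rho_{34},\qquad F_2=\rho_{13}\rho_{24},\qquad F_3=\rho_{14}\rho_{23}.$$
Define $F_i^0$ in the same way from $R$. By (4.1), $F_i^k\to(F_i^0)^k$ vaguely. By the diagram formula, the four point function of the Wick powers is
$$Q(F)=\sum_{m_1+m_2+m_3=k}q_mF^m,\qquad q_m=\frac{k!^4}{(m_1!m_2!m_3!)^2}.$$
Since $|Q(F)|\le C\sum_iF_i^k$, convergence of fourth moments gives
$$Q(F)\to Q(F^0)\quad\text{vaguely}.\tag{4.2}$$

Multiplying $\rho$ by $\pm\chi(N\cdot)$ multiplies all three $F_i$ by the same sign. It therefore preserves (4.1) and (4.2), which are all that we use until the end of Step 4.

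Choose a coordinate vector $v$ and a point $e\neq0$ with $R^{vv}(e)>0$. These exist because $R$ is nonzero and positive definite. Let $\mathcal C\ni e$ be an open convex cone, not containing $0$, on which $R^{vv}>0$. Put $s=\rho^{vv}/R^{vv}$ on $\mathcal C\cap\Lambda_N$.

### Step 1: an approximate functional equation

On any open set where the $F_i^0$ are continuous and positive, put $g_i=F_i/F_i^0$ and
$$\Delta=\sum_m q_m(F^0)^m\left(\frac{m_1g_1^k+m_2g_2^k+m_3g_3^k}{k}-g^m\right).$$
Every bracket is nonnegative by the inequality of arithmetic and geometric means. Since $g_i^k\to1$ vaguely, (4.1) alone yields
$$\Delta\ge0,\qquad Q(F)+\Delta\to Q(F^0)\quad\text{vaguely}.\tag{4.3}$$
By (4.2), each bracket tends to $0$ in $L^1_{loc}$. The brackets for $m=(k-1,0,1)$ and $m=(1,0,k-1)$ add up to
$$(g_1^{k-1}-g_3^{k-1})(g_1-g_3)\ge2^{2-k}|g_1-g_3|^k .$$
Take all $v_i=v$, and set $x=x_2-x_1$, $z=x_3-x_2$, $y=x_4-x_3$. We obtain
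$$s(x)s(y)-s(z)s(x+y+z)\to0\quad\text{in }L^k_{loc}(\mathcal C^3).\tag{4.4}$$

### Step 2: the modulus of $s$

Let $U\subset\mathcal C$ be a compact cube. By (4.4),
$$s(x)^ks(y)^k-s(z)^ks(x+y+z)^k\to0\quad\text{in }L^1(U^3).$$
Since $s^k\to1$ vaguely, $\int_{U+w}s^k\,d\lambda_N\to|U|$ uniformly for $w\in U+U$. Integrating over $x$ and $y$ therefore shows that $s(z)^k\to1$ in $L^1(U)$. As $\big||s|-1\big|^k\le|s^k-1|$, we get $|s|\to1$ in $L^k_{loc}(\mathcal C)$.

### Step 3: the sign of $s$

This step is in the spirit of the linearity test of [BLR]. Let $\sigma=\pm1$ be the sign of $s$, and let $K\subset\mathcal C$ be a compact convex set with nonempty interior. By (4.4) and Step 2,
$$\sigma(x)\sigma(y)\sigma(z)=\sigma(x+y+z)$$
outside a subset of $K^3$ of measure $o(1)$. For $w\in\Lambda_N$, compare the triples $(x+w,y,z)$ and $(x,y+w,z)$. This gives
$$\sigma(x)\sigma(x+w)=\sigma(y)\sigma(y+w),\qquad x,y\in K\cap(K-w),\tag{4.5}$$
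outside a set of pairs of measure $o(1)$, *uniformly in $w$*.

Apply this to the elementary lattice steps $w_l$, $1\le l\le\nu$. There are signs $\epsilon_l$ such that $\sigma(x+w_l)=\epsilon_l\sigma(x)$ outside a subset of $K$ of measure $o(1)$. Pass to a subsequence along which these signs are constant. The same signs then serve for every larger $K$. Multiply $\rho$ by $\chi(N\cdot)$, where $\chi(p)=\prod_l\epsilon_l^{p_l}$. Now all $\epsilon_l$ equal $1$.

Let $\pi(w)$ be the proportion of lattice points $x\in K\cap(K-w)$ with $\sigma(x+w)\ne\sigma(x)$. The following hold uniformly on compact subsets of the interior of $K-K$:

- $\pi(w)(1-\pi(w))=o(1)$, by (4.5);
- $\pi(w+w_l)-\pi(w)=o(1)$, because $\epsilon_l=1$.

Since $\pi(0)=0$, following a lattice path from $0$ to $w$ shows that $\pi(w)=o(1)$ uniformly on such sets. Summing over $w$ gives $\sigma(x)=\sigma(y)$ outside a subset of $K^2$ of measure $o(1)$.

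Hence, along a further subsequence, $\sigma$ converges locally in measure on $\mathcal C$ to a constant $\epsilon=\pm1$. Multiply $\rho$ by $\epsilon$. We now have
$$\rho^{vv}\to R^{vv}\quad\text{in }L^k_{loc}(\mathcal C).\tag{4.6}$$

### Step 4: all entries and all directions

Apply (4.1) to the pair $(v+tu,v)$ and take the coefficient of $t$. This gives
$$(\rho^{vv})^{k-1}\rho^{uv}\to(R^{vv})^{k-1}R^{uv}\quad\text{vaguely}.$$
By (4.6), every weak limit point of $\rho^{uv}$ equals $R^{uv}$ on $\mathcal C$. By (RR),
$$\rho^{uv}\to R^{uv}\quad\text{in }L^k_{loc}(\mathcal C),\text{ for every }u.\tag{4.7}$$

Now take $(v_1,\dots,v_4)=(u,w,v,v)$. Let $\Omega$ be the open set on which $x_j-x_i\in\mathcal C$ for all $i<j$ with $(i,j)\ne(1,2)$. By (4.7), $F_2$ and $F_3$ converge strongly in $L^k_{loc}(\Omega)$.

Consider any subsequence along which $(\rho^{uw})^j\to\mu_j$ weakly in $L^{k/j}_{loc}$ for $1\le j<k$. Then
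$$F_1^j\to\mu_j(x_2-x_1)R^{vv}(x_4-x_3)^j\quad\text{weakly in }L^{k/j}_{loc}(\Omega).$$
Write $Q(F)=\sum_jF_1^jQ_j(F_2,F_3)$, where $Q_j$ is homogeneous of degree $k-j$ with positive coefficients. The terms $j=0$ and $j=k$ converge to the corresponding terms of $Q(F^0)$. So (4.2) gives, almost everywhere on $\Omega$,
$$\sum_{j=1}^{k-1}\big(\mu_j-(R^{uw})^j\big)(x_2-x_1)\;R^{vv}(x_4-x_3)^j\;Q_j(F_2^0,F_3^0)=0.\tag{4.8}$$
By continuity, for almost every $(x_1,x_2)$ this holds for all admissible $(x_3,x_4)$.

Restrict $x_1,x_2$ to an arbitrary closed ball $K$, and fix $x_3$ with $x_3-K\subset\mathcal C$. Take $u,w$ so close to $v$ that $R^{uv},R^{wv}>0$ on $x_3-K$. Put $x_4=x_3+\tau e$ and let $\tau\downarrow0$. Then $R^{vv}(\tau e)\to\infty$, while each $Q_j(F_2^0,F_3^0)$ has a positive finite limit. Hence the first factors in (4.8) vanish one after another, from $j=k-1$ down to $j=1$.

So $\rho^{uw}\to R^{uw}$ weakly on $K-K$ for $u,w$ near $v$, and by bilinearity for all $u,w$. By (RR), $\rho\to R$ in $L^k_{loc}(\mathbb R^\nu)$.

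In terms of the original covariances, $\chi(N\cdot)\rho_N\to\epsilon R$. The left side is positive definite, and so is $R\ne0$. Hence $\epsilon=1$. ∎

## 5. Necessity for odd $k$

We prove Theorem 3(iii). Cancellation now prevents us from reading off a bound on $|\rho_N|^k$. Instead we reconstruct $\Phi$ from its $k$-th Wick powers, and show that the same reconstruction applied to $S_N$ gives a linear function of $Y_N$.

### 5.1. Recovering the field

Let $\mathcal K$ be the first chaos of $\Phi$, and let $\mathcal W=\bigcup_n\mathcal W_n(\Phi)$. Let $\mathcal M_n$ be the $L^2$ closure of the polynomials of degree at most $n$ in the variables $Z_v^k(f)$, $v\in\mathbb R^d$, $f\in\mathcal E$. By hypercontractivity, $\mathcal M_n\mathcal M_m\subset\mathcal M_{n+m}$.

**Lemma 5.** *For odd $k$ we have $\mathcal K\subset\mathcal M_k$. Consequently $\mathcal W_n(\Phi)\subset\mathcal M_{nk}$.*

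The first step below is a form of the known fact that the quadratic variation of a Hermite process produces a Rosenblatt variable [CTV].

*Proof.* It suffices to treat one nonzero coordinate of $\Phi$. So assume that $d=1$ and that $R$ is homogeneous of degree $-\alpha$. Put $U^j_\varepsilon(x)=\varepsilon^{-\nu}Z^j(1_{x+(0,\varepsilon]^\nu})$.

Let $(i,j,l)$ be either $(k,k,k-1)$, or $(i,2,2)$ with $3\le i\le k$. Put $n=i+j-2l$. Since $l$ is even,
$$\kappa=l!\binom il\binom jl\iint_{[0,1]^{2\nu}}R(y-x)^l\,dx\,dy>0 .$$
Define the stationary field
$$\Theta_\varepsilon=\varepsilon^{l\alpha}\big(U^i_\varepsilon U^j_\varepsilon-EU^i_\varepsilon U^j_\varepsilon\big)-\kappa U^n_\varepsilon ,$$
and the bounded function $C(x)=E\,\Theta_1(0)\Theta_1(x)$.

Every diagram contributing to $C(x)$ has at least $n$ edges between the cube at $0$ and the cube at $x$. As $|x|\to\infty$, each such edge contributes $R(x)+o(|x|^{-\alpha})$, uniformly. Diagrams with more than $n$ such edges contribute $o(|x|^{-n\alpha})$. Those with exactly $n$ contribute
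$$n!\,R(x)^n(\kappa^2-2\kappa^2+\kappa^2)+o(|x|^{-n\alpha}).$$
Thus $C(x)=o(|x|^{-n\alpha})$.

By scaling, $\Theta_\varepsilon$ has covariance $\varepsilon^{-n\alpha}C(x/\varepsilon)$. This tends to $0$ for $x\ne0$, and it is dominated by a multiple of the locally integrable function $|x|^{-n\alpha}$. Hence $\int f\Theta_\varepsilon\to0$ in $L^2$ for $f\in\mathcal E$. Also $\int fU^n_\varepsilon\to Z^n(f)$.

So $Z^n(f)$ lies in the closed span of the constants and the products $Z^i(f')Z^j(f'')$ with $f',f''\in\mathcal E$. The first choice of indices gives $Z^2(f)\in\mathcal M_2$. The second then gives $Z^{k-2}(f)\in\mathcal M_3$, $Z^{k-4}(f)\in\mathcal M_5$, and so on, down to $Z^1(f)\in\mathcal M_k$. ∎

### 5.2. The limiting algebra

Assume (W), and fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $\mathcal A_n$ be the Hilbert space ultraproduct of the spaces $\mathcal W_n(Y_N)$. Its elements are $L^2$-bounded sequences $(F_N)$, modulo those with $\lim_{\mathcal U}\|F_N\|_2=0$. Let $\mathcal H\subset\mathcal A_1$ be the ultraproduct of the first chaoses. By hypercontractivity, $\mathcal A=\bigcup_n\mathcal A_n$ is an algebra. Expectations and $L^p$ norms on it are defined as limits along $\mathcal U$.

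All joint moments in (W) converge. Therefore
$$\iota Z_v^k(f)=(S_N^v(f))_N$$
defines an expectation preserving, hence isometric, homomorphism from polynomials in the $Z^k_v(f)$ into $\mathcal A$. It extends by continuity to maps $\mathcal M_n\to\mathcal A_{nk}$. By Lemma 5 we obtain an expectation preserving homomorphism $\iota:\mathcal W\to\mathcal A$, which maps $\mathcal W_n(\Phi)$ into $\mathcal A_{nk^2}$.

Let $D$ be the Malliavin derivative, and put $\Gamma(F,F')=\langle DF,DF'\rangle$. The map $\Gamma:\mathcal W_n\times\mathcal W_n\to\mathcal W_{2n}$ is bounded, with a bound depending only on $n$, so it passes to $\mathcal A$. It is a derivation in each argument. If $F^{(j)}$ are the chaos components of $F$, then
$$E\,\Gamma(F,F)=\sum_jj\,\|F^{(j)}\|_2^2.\tag{5.1}$$

We also need the following inequality, where $\gamma_p$ is the $L^p$ norm of a standard normal variable:
$$\|\Gamma(F,F)\|_{p/2}^{1/2}\le n\|F\|_p/\gamma_p,\qquad F\in\mathcal W_n,\quad p\ge2.\tag{5.2}$$
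It comes from an argument of Maurey and Pisier; see [EI]. Let $F$ be a polynomial of degree at most $n$, and let $\zeta,\zeta'$ be independent standard Gaussian vectors. Then $F(\zeta\cos t+\zeta'\sin t)$ is a trigonometric polynomial in $t$ of degree at most $n$. Bernstein's inequality in $L^p(dt)$ and rotation invariance give $\|\nabla F(\zeta)\cdot\zeta'\|_p\le n\|F\|_p$, which is (5.2). It extends to $\mathcal W_n$ by density, and then to $\mathcal A_n$.

**Lemma 6.** $\iota\mathcal K\subset\mathcal H$.

*Proof.* Let $\xi\in\mathcal K$ and $n=k^2$. For even $p$ we have $\|\iota\xi\|_p=\gamma_p\|\xi\|_2$. By (5.2), all $L^p$ norms of $J=\Gamma(\iota\xi,\iota\xi)$ are at most $n^2\|\xi\|_2^2$. Apply (5.2) to $J$ and let $p\to\infty$. Since $\gamma_p\to\infty$, we get $E\Gamma(J,J)=0$. So $J$ is a constant.

By polarization and (5.1), there is a bounded self-adjoint operator $B\ge I$ on $\mathcal K$ with
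$$\Gamma(\iota\xi,\iota\xi')=\langle B\xi,\xi'\rangle .$$
The derivation property gives
$$E\,\Gamma(\iota F,\iota F)=E\langle B\,DF,DF\rangle$$
for polynomials $F$ in elements of $\mathcal K$. By continuity this holds for all $F\in\mathcal W$.

Take $F=Z_v^k(f)$. Both $F$ and $\iota F$ have only a component of order $k$. By (5.1), the left side equals $k\|F\|_2^2=E\langle DF,DF\rangle$. Since $B-I\ge0$, it follows that $(B-I)DF=0$.

The elements of $\mathcal W$ with this property form an algebra, whose intersection with each $\mathcal W_n(\Phi)$ is closed. By Lemma 5 this algebra contains every $\xi\in\mathcal K$. As $D\xi=\xi$, we conclude that $B=I$.

Thus $\iota\xi$ is centered and $E\Gamma(\iota\xi,\iota\xi)=\|\iota\xi\|_2^2$. By (5.1), $\iota\xi\in\mathcal H$. ∎

Let $\iota^*:\mathcal H\to\mathcal K$ be the adjoint of $\iota|_{\mathcal K}$. For $h$ in a first chaos write $D_hF=\Gamma(F,h)$. Then
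$$D_h\,\iota F=\iota\,D_{\iota^*h}F,\qquad h\in\mathcal H,\ F\in\mathcal W.\tag{5.3}$$
Indeed, this holds for $F\in\mathcal K$ by Lemma 6, and it extends by the derivation property and continuity.

### 5.3. Only low frequencies occur

The multipliers $P_T$ act on $\mathcal H$ termwise and are self-adjoint.

**Lemma 7.** *If $h\in\iota\mathcal K$, then $P_Th\to h$ as $T\to\infty$.*

*Proof.* We first show that thin rectangles are negligible. Put $\omega_N(t)=\|S^v_N(1_{(0,t]})\|_2$. These functions converge pointwise, hence locally in measure, to a continuous function $\omega$ that vanishes on the coordinate hyperplanes.

Let $s\in\Lambda_N\cap[0,M]^\nu$. Stationarity and inclusion–exclusion on $(t,t+s]$ give, for every $t\geq 0$,
$$\omega_N(s)\le\sum_{b\in\{0,1\}^\nu}\omega_N\big(t+(b_1s_1,\dots,b_\nu s_\nu)\big).$$
Fix $\delta\in(0,1)$. For large $N$, uniformly in $s$, we can choose $t\in[0,\delta]^\nu$ so that $|\omega_N-\omega|\le\delta$ at all $2^\nu$ of these points. If $s_l\le\delta$, all of them have $l$-th coordinate at most $2\delta$. Hence
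$$\lim_{\delta\to0}\ \limsup_N\ \max\{\omega_N(s):s\in\Lambda_N\cap[0,M]^\nu,\ \min_ls_l\le\delta\}=0.$$

Let $\tau_y$, $y\in\Lambda_N$, be the shifts. Consider the elements $(F_N)\in\mathcal A$ such that
$$\lim_{\delta\to0}\ \lim_{\mathcal U}\ \max_{|y|_\infty\le\delta}\|\tau_yF_N-F_N\|_2=0.\tag{5.4}$$
They form an algebra whose intersection with each $\mathcal A_n$ is closed. It contains the elements $(S_N^v(f))_N$, because a small shift changes a rectangle by at most $2\nu$ thin rectangles. So it contains $h=(h_N)$.

The average of the $\tau_y$ over $y\in\Lambda_N\cap[0,\delta)^\nu$ is a Fourier multiplier. On $[-N\pi,N\pi)^\nu$ its modulus is at most $\pi/(\delta|\theta|_\infty)$. For $T\ge2\pi\sqrt\nu/\delta$, this is at most $1/2$ wherever $\phi_T\ne1$. Therefore
$$\|h_N-P_Th_N\|_2\le2\max_{|y|_\infty\le\delta}\|\tau_yh_N-h_N\|_2 ,$$
and (5.4) finishes the proof. ∎

### 5.4. Convergence of the spectral measures

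For a cube $U=(0,\delta]^\nu$,
$$ES_N^v(1_U)^2=k!\int\Big|\int_Ue^{ix\cdot(\theta_1+\dots+\theta_k)}\lambda_N(dx)\Big|^2\prod_{i=1}^kG_N^{vv}(d\theta_i).$$
If the $\theta_i$ lie in a given ball and $\delta$ is small, the integrand is bounded below by a positive constant for large $N$. So the $G_N$ are uniformly locally bounded, and they have a vague limit $G'$ along $\mathcal U$.

Let $\Psi_v^T(x)\in\mathcal H$ be the class of $\big(v\cdot Y_N^T(\lfloor Nx\rfloor/N)\big)_N$. For $h=(h_N)\in\mathcal H$ put
$$u_N(x)=E\big[h_N\;v\cdot Y_N^T(x)\big],\qquad u(x)=\langle h,\Psi_v^T(x)\rangle .$$
The $u_N$ are uniformly bounded and uniformly Lipschitz, so $u_N\to u$ locally uniformly along $\mathcal U$. Differentiating $S_N^v(f)$ $k$ times gives
$$D^k_{P_Th}\,\iota Z_v^k(f)=k!\int fu^k.\tag{5.5}$$

Put $\xi=\iota^*P_Th$. For $f$ supported in a unit cube, Young's inequality gives
$$E\Phi_v(f)^2\le\|R^{vv}\|_{L^{k/2}([-1,1]^\nu)}\,\|f\|^2_{k/(k-1)} .$$
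So $\langle\xi,\Phi_v(f)\rangle=\int f\tilde u$ for a function $\tilde u$ whose $L^k$ norms on unit cubes are bounded. Therefore
$$D_\xi^kZ_v^k(f)=\lim_{T'\to\infty}k!\int f\,(\tilde u*\eta_{T'})^k=k!\int f\tilde u^k .$$
By (5.3) and (5.5), $u^k=\tilde u^k$ almost everywhere. Since $k$ is odd, $u=\tilde u$. As $h$ was arbitrary, this says that
$$P_T\,\iota\Phi_v(f)=\int f(x)\Psi_v^T(x)\,dx .$$

Take inner products of these elements, and use Lemma 7 and the isometry of $\iota$. For $f\in\mathcal E$ and $y\in\mathbb R^\nu$ we get
$$\lim_{T\to\infty}\int e^{iy\cdot\theta}|\hat f|^2\phi_T^2\,d(G')^{vw}=E\,\Phi_v(f)\Phi_w(f(\cdot-y))=\int e^{iy\cdot\theta}|\hat f|^2\,d(G^0)^{vw}.$$
The case $y=0$, $v=w$ and Fatou's lemma show that $|\hat f|^2G'$ is finite. Uniqueness of Fourier transforms then gives $|\hat f|^2G'=|\hat f|^2G^0$. Taking indicators of small cubes yields $G'=G^0$. The ultrafilter was arbitrary, so $G_N\to G^0$ vaguely.

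### 5.5. Convergence in $L^{k-1}_{loc}$

Since $\tilde u=u$ is bounded and Lipschitz, one differentiation in (5.3) gives
$$\iota Z_v^{k-1}(fu)=\Big(\int fu_N:\!(v\cdot Y_N)^{k-1}\!:d\lambda_N\Big)_N .$$
Define $u'_N,u'$ in the same way from another pair $(w,h')$. Taking inner products, for $f,f'\in\mathcal E$,
$$\lim_{\mathcal U}\iint(fu_N)(x)(f'u'_N)(y)\,\rho_N^{vw}(y-x)^{k-1}d\lambda_N^{\otimes2}=\iint(fu)(x)(f'u')(y)\,R^{vw}(y-x)^{k-1}dx\,dy.$$

Suppose that $\Phi_v\ne0$ and $\Phi_w\ne0$. Given $x_0,y_0$, take $T$ large, $h=\Psi_v^T(x_0)$ and $h'=\Psi_w^T(y_0)$. Then $u>0$ near $x_0$ and $u'>0$ near $y_0$. Since $k-1$ is even, the last display gives vague convergence of $\rho_N^{vw}(y-x)^{k-1}$ near $(x_0,y_0)$ along $\mathcal U$. The points and the ultrafilter are arbitrary, so
$$(\rho_N^{vw})^{k-1}\to(R^{vw})^{k-1}\quad\text{vaguely}.$$

The vectors $v$ with $\Phi_v\neq0$ contain a basis. Hence $\rho_N$ is bounded in $L^{k-1}_{loc}$. By Lemma 4 and Section 5.4, its only weak limit point is $R$. Now (RR) completes the proof of Theorem 3. ∎

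## 6. Proofs of Theorem 1 and Corollary 2

Take $Y_N(x)=c_N^{-1/2}X(Nx)$. Then (W) is NC$(\mathcal P_k)$, and the two hypotheses of Theorem 3(i) are (S) and (V). We need three observations.

**1. Convergence of variances forces regular variation.** Choose $v$ with $\Phi_v\neq0$, and let $V(n)$ be the variance of $\sum_{p\in(0,n]^\nu}:\!(v\cdot X(p))^k\!:$. Under (V),
$$V(\lfloor Ns\rfloor)/(N^{2\nu}c_N^k)\to b\,s^{2\nu-k\alpha}\qquad(s>0).$$
Here $b>0$, since otherwise $Z_v^k$ would vanish on all cubes, forcing $R^{vv}=0$. So $V$ is a regularly varying sequence. By [BGT, Theorem 1.9.5], $c_N=N^{-\alpha}L(N)$ with $L$ slowly varying and locally bounded.

**2. Reformulation of (L$_q$).** For such $c_N$ and $1\le q\le k$, the uniform convergence theorem and Potter's bounds [BGT] show that the lattice functions $c_N^{-1}R(Nx)L(N|x|)1_{x\ne0}$ converge to $R$ in $L^q_{loc}$. Also $N^{-\nu}c_N^{-q}\to0$, so the origin is negligible. Hence the estimate in (L$_q$) is equivalent to $\chi(N\cdot)\rho_N\to R$ in $L^q_{loc}$.

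**3. Given NC$(\mathcal P_k)$, NC$(\mathcal L_k)$ is equivalent to (N).** For $H\in\mathcal L_{k+1}$ we have
$$|E\,H(X(0))H(X(p))|\le\|r(p)\|^{k+1}\,\|H\|_2^2.\tag{6.1}$$
Indeed, the covariance acts on the degree $j$ component as $r(p)^{\otimes j}$, and $\|r(p)\|\le1$; compare [A, Lemma 1]. So (N) and regular variation give $S_N^H(t)\to0$ in $L^2$ for $H\in\mathcal L_{k+1}$. This yields NC$(\mathcal L_k)$.

Conversely, NC$(\mathcal L_k)$ gives $S_N^H(t)\to0$ in law, hence in $L^2$, for $H\in\mathcal P_{k+1}$. If $k$ is odd, then
$$N^\nu\sum_{|p|\le N}r^{vw}(p)^{k+1}\le\sum_{p,q\in(0,2N]^\nu}r^{vw}(q-p)^{k+1}=o(N^{2\nu}c_N^k)$$
for all $v,w$, which is (N). For even $k$ this converse is not used, and it follows from the proof below.

*Proof of Theorem 1.* (a) Apply Theorem 3(i) to the field $\chi(p)X(p)$, which has the same $k$-th Wick powers as $X$. This gives NC$(\mathcal P_k)$. The functions $\|\rho_N\|^k$ are locally uniformly integrable, while $\|r(Nx)\|=c_N\|\rho_N(x)\|$ is at most $1$ and tends to $0$ locally in measure. So (N) holds, and NC$(\mathcal L_k)$ follows.

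(b) Each listed statement implies the next. Assume the last one. Theorem 3(ii) gives $\chi_N(N\cdot)\rho_N\to R$ in $L^k_{loc}$. Take $v$ and a compact cube $U\not\ni0$ on which $R^{vv}>0$. Both $\chi_N(p)$ and $\chi_{N+1}(p)$ equal the sign of $r^{vv}(p)$ for all but $o(N^\nu)$ points $p\in NU$. Distinct characters differ at asymptotically half of these points. So $\chi_N$ is eventually constant, and Observations 1 and 2 give (L$_k$).

(c) NC$(\mathcal P_k)$ implies (V) by convergence of moments. The rest follows from Theorem 3(i), (iii) and the three observations. ∎

*Proof of Corollary 2(a).* Only necessity remains to be proved. Put $A_N=N^\nu c_N^{k/2}$ and $\mathbf 1=(1,\dots,1)$. Since $S_N^H(2\cdot\mathbf 1)=(A_{2N}/A_N)S_{2N}^H(\mathbf 1)$, convergence of types gives
$$A_{2N}/A_N\to2^{\nu-k\alpha/2}>2^{\nu/2}.$$
If $\sum_p r(p)^k$ were finite, (6.1) with $k$ in place of $k+1$ would force $A_N=O(N^{\nu/2})$. This is impossible, so the series diverges.

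Write $H=b\,\mathrm{He}_k+H'$ with $b\ne0$ and $H'\in\mathcal L_{k+1}$. Since $r\to0$, $r^k\ge0$ and the series diverges, (6.1) gives
$$\|S_N^{H'}(t)\|_2=o\big(\|S_N^{\mathrm{He}_k}(t)\|_2\big).$$
The norms on the right are bounded, by the Paley–Zygmund inequality and the tightness of $S_N^H(t)$. Hence $S_N^{H'}(t)\to0$, and NC$(\mathcal P_k)$ holds.

For even $k$, apply Theorem 1(b). For odd $k$, Theorem 1(c) shows that $\rho_N\ge0$ converges to $R$ locally in measure, and (3.1) shows that $\rho_N^k\to R^k$ vaguely. Scheffé's lemma gives convergence in $L^k_{loc}$. ∎

*Proof of Corollary 2(b).* For $\nu=1$, covariances of sums over intervals are linear combinations of variances of such sums. So all second moments converge, and (4.1) holds.

We have $|Q(F)|\le C\sum_iF_i^k$, and the right side has an absolutely continuous vague limit. Hence every vague limit point of $Q(F)$ is a function $q$, and integrals over rectangles converge along the corresponding subsequence. Since $R>0$ off the origin, (4.3) gives $q\le Q(F^0)$ almost everywhere. Integrating over $[0,1]^4$ proves the inequality.

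If $ES_N^H(1)^4\to EZ^H(1)^4$, then $q=Q(F^0)$ on $[0,1]^4$ for every limit point. So all joint fourth moments converge for times in $[0,1]$. The identity $S^H_N(t)=(A_{mN}/A_N)S^H_{mN}(t/m)$ extends this to all times, and Theorem 1(b) gives (L$_k$). Finally, (L$_k$) implies convergence in law, which implies convergence of the fourth moment. ∎

## 7. Examples

The sequences $(1+|p|)^{-\beta}$, $\beta>0$, are covariances on $\mathbb Z$ by Pólya's criterion. In all three examples $d=1$, $R(x)=|x|^{-\alpha}$ and $c_N=N^{-\alpha}/2$.

**1. The covariance need not tend to zero.** Let $\nu=1$ and $n_j=3^{j^2}$. Let $r_1(p)$ be the Fourier coefficients of the Riesz product $\prod_{j\ge1}(1+\cos n_j\theta)$. Then $r_1(n_j)=1/2$, and $r_1$ has only $N^{o(1)}$ nonzero terms in $[-N,N]$. So
$$r(p)=\tfrac12(1+|p|)^{-\alpha}+\tfrac12r_1(p)$$
satisfies (L$_k$). The non-central limit theorem holds for every $H\in\mathcal L_k$, although $X$ is not mixing and has no spectral density.

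**2. The spectral singularity at the origin does not decide the matter.** Let $\nu=1$ and $r(p)=\frac12(1+|p|)^{-\alpha}(1+\cos p)$. Then $\rho_N\to R$ weakly, so (S) holds by Lemma 4. But (V) fails, because the mean of $(1+\cos\theta)^k$ exceeds $1$.

**3. Parity matters.** Let $k\ge3$ be odd, $\nu=2$, $1/k<\alpha<2/k$ and $\beta=\alpha-1/k$. Put $r=(r_0+r_1)/2$, where
$$r_0(p)=(1+|p|^2)^{-\alpha/2},\qquad r_1(p)=(-1)^{p_1}(1+|p_1|)^{-\beta}\,1_{p_2=0}.$$
Since $\sum_{|p|\le N}|r_1(p)|^k\asymp N^{2-k\alpha}$, condition (L$_k$) fails. However, all three conditions of Theorem 1(c) hold:

- (S) holds because $\rho_N\to R$ in $L^1_{loc}$.
- (N) holds because $r\to0$ and $\sum_{|p|\le N}|r(p)|^k=O(N^{2-k\alpha})$.
- For (V), expand $r^k$. The mixed terms are negligible, because $r_0=o(|r_1|)$ on the axis $p_2=0$. The term $r_1^k$ is alternating, so it contributes $O(N^2)=o(N^4c_N^k)$ to the double sum.

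So NC$(\mathcal L_k)$ holds, and Theorem 1(b) does not extend to odd $k$.
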